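\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rmk}[Def]{Remark}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Ass}[Def]{Assumption}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EN}{\mathbb{E}^N}
\newcommand{\CN}{\mathbb{C}^N}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Us}{\mathscr{U}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\Bv}{\mathcal{B}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\ens}{\mathfrak{u}}
\newcommand{\LLN}{\mathrm{LLN}^N_H(T)}

\title{An elementary proof of the mean field limit\\ of Ensemble Kalman filters for SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

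\begin{document}

\maketitle

\begin{abstract}
We consider the Ensemble Kalman--Bucy Filter (EnKBF) for a signal given by a variational SPDE and a bounded Lipschitz observation function. Ertel showed that the squared distance between the $N$-particle filter and its mean field limit has $p$-th moment of order $N^{-p}$ for all $p<1$, and bounded it by the sampling error of the limit. His proof rests on exponential moments of the ensemble variance and a stochastic Grönwall inequality. We give a short proof that uses neither. The error equation can be arranged so that the ensemble variance only multiplies a bounded quantity, and then Itô's isometry and the ordinary Grönwall lemma suffice. The argument also reaches the endpoint $p=1$, holds for every $N\geq2$, and requires only four moments of the initial condition.
\end{abstract}

\tableofcontents

\section{Introduction}

Data assimilation aims to correct the forecast of a dynamical model with the help of noisy measurements. For large models a standard method is Evensen's Ensemble Kalman Filter \cite{Evensen}, which runs several copies of the model and computes the correction from their empirical covariance. Its continuous time version is the Ensemble Kalman--Bucy Filter (EnKBF) \cite{BergemannReich}; see \cite{CalvelloReichStuart} for a survey.

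We work in the framework of Ertel \cite{Ertel}. The signal solves the stochastic partial differential equation (SPDE)
\begin{align}\tag{S}\label{signal}
\dd u_t=\Ad(u_t)\,\dd t+\Bv(u_t)\,\dd W_t,
\end{align}
and is observed through the finite dimensional process
\begin{align}\tag{O}\label{observation}
\dd Y_t=H(u_t)\,\dd t+\Gamma_t\,\dd V_t,\qquad Y_0=0.
\end{align}
With $R_t:=\Gamma_t\Gamma_t'$, the EnKBF is the system
\begin{align}\label{EnKBF}
\dd u^i_t=\Ad(u^i_t)\,\dd t+\Bv(u^i_t)\,\dd W^i_t
+K_tR_t^{-1}\Big(\dd Y_t-\frac{H(u^i_t)+\frac1N\sum_{j}H(u^j_t)}{2}\,\dd t\Big),
\end{align}
$i=1,\dots,N$, where $K_t$ is the empirical covariance of the pairs $(u^j_t,H(u^j_t))$. Replacing empirical averages by the conditional expectation $\E_Y$ given the past observations leads to the mean field EnKBF
\begin{align}\label{mfEnKBF}
\dd \bar u^i_t=\Ad(\bar u^i_t)\,\dd t+\Bv(\bar u^i_t)\,\dd W^i_t
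+\bar K_tR_t^{-1}\Big(\dd Y_t-\frac{H(\bar u^i_t)+\E_Y[H(\bar u^i_t)]}{2}\,\dd t\Big),
\end{align}
where $\bar K_t$ is the conditional covariance of $\bar u^i_t$ and $H(\bar u^i_t)$. The two systems are coupled synchronously \cite{Sznitman}, that is, they share their noises and initial values. The quantity to be estimated is
\begin{align*}
D_t:=\frac1N\sum_{i=1}^N|u^i_t-\bar u^i_t|^2 .
\end{align*}

In discrete time, large ensemble limits go back to \cite{LeGland,Mandel}. In continuous time the linear Gaussian case is well understood, including estimates that are uniform in time \cite{DelMoralTugaut,BishopDelMoral}. For nonlinear signals in finite dimensions, \cite{LangeStannat} obtained convergence by a stopping argument, and \cite{Coghi} obtained a logarithmic rate for regular observation paths. The Monte Carlo rate was established in \cite[Theorem 24]{Ertel}. That theorem assumes that $H$ is bounded and that the initial ensemble variance has exponential moments. It states that for $p\in(0,1)$, $\nu\in(1,1/p)$ and all sufficiently large $N$,
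\begin{subequations}\label{source}
\begin{align}
\E\Big[\sup_{t\leq T}D_t^p\Big]&\leq\kappa(T,p,\nu)\,\E\big[\LLN^{p\nu}\big]^{1/\nu},\label{source a}\\
\E\Big[\sup_{t\leq T}D_t^p\Big]&\leq\kappa(T,p)\,\E\big[\LLN\big]^{p},\qquad \kappa(T,p):=\inf_\nu\kappa(T,p,\nu),\label{source b}\\
\E\Big[\sup_{t\leq T}D_t^p\Big]&\leq C(T,p)\,N^{-p}.\label{source c}
\end{align}
\end{subequations}
Here $\LLN$ is the sampling error of the mean field ensemble (Definition \ref{def LLN}), and the constants depend on the model but not on $N$.

The obstacle is that the local Lipschitz constant of the gain grows with the ensemble variance $\sigma_t$. In \cite{Ertel} this produces a term $\sigma_tD_t$ in the differential inequality for $D$. The random coefficient $\sigma_t$ is handled by the stochastic Grönwall inequality \cite{Scheutzow}, which exponentiates it, so that exponential moments of $\sigma$ must be proved first.

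We observe that $\sigma_t$ need only multiply an error $\delta_t$ measured in \emph{observation space}. Since $H$ is bounded, so is $\delta_t$, and for any level $c$
\begin{align}\label{idea}
\sigma_t\delta_t\leq c\,\delta_t+8\|H\|_\infty^2\,(\sigma_t-c)_+ .
\end{align}
The first term has a constant coefficient. The second is a source term, and for a suitable fixed $c$ a variance computation shows that its mean is $O(1/N)$. This is already the order of the sampling error. After fixing the setting in section \ref{section setting}, we proceed as follows.
\begin{itemize}
\item In section \ref{section EnKBF} we bound the mean of $(\sigma_t-c)_+$ by Itô's isometry. No other a priori estimate is needed, and in particular none for the mean field equation.
\item In section \ref{section mf} we bound the sampling error from above and below. This only involves moments of sums of independent variables.
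\item In section \ref{section chaos} we use \eqref{idea} to prove $\E[\sup_{t\leq T}D_t]\leq C/N$ in Theorem \ref{main theorem}. All of \eqref{source} follows in Corollary \ref{corollary}. The theorem includes the case $p=1$, which the method of \cite{Ertel} does not reach (see Remark 25 there).
\end{itemize}

Cutting off an empirical moment at a fixed level, and paying for the excess with a concentration bound, is a known device. It was used for consensus-based methods by Gerber, Hoffmann and Vaes \cite{GHV}, and for the ensemble Langevin sampler by Vaes \cite{Vaes}, who sharpened a result of Ding and Li \cite{DingLi}. Concentration of the variance of the interacting system itself is a main tool of Gerber, Hoffmann, Kim and Vaes \cite{GHKV}. These works control the error on an exceptional event by means of higher moments. In our situation the pointwise inequality \eqref{idea} replaces that step.

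\section{Setting, assumptions and notation}\label{section setting}

Let $\Vs\hookrightarrow\Hs\hookrightarrow\Vs'$ be a Gelfand triple as in \cite[Section 4.1]{PrevotRoeckner}. Both the inner product of $\Hs$ and the pairing of $\Vs'$ with $\Vs$ are written $\langle\cdot,\cdot\rangle$. We write $|\cdot|$ for all Hilbert space norms, including the Hilbert--Schmidt norm of operators. A prime denotes the adjoint, so that $xy'$ is a rank one operator with $|xy'|=|x||y|$.

On a filtered probability space, $W$ is a Wiener process in a separable Hilbert space $\Us$ with trace class covariance $\Qc$, and $V$ is a finite dimensional standard Brownian motion independent of $(u_0,W)$. The pairs $(u^i_0,W^i)$ are independent copies of $(u_0,W)$, independent also of $(u_0,W,V)$. All noises are Wiener processes for the given filtration, and all initial values are measurable at time $0$. The horizon $T\in(0,\infty)$ is fixed and $N\geq 2$.

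\begin{Ass}[Signal]\label{ass signal}
The map $\Ad:\Vs\to\Vs'$ is hemicontinuous, and $\Bv$ maps $\Vs$ to the Hilbert--Schmidt operators from $\Us$ to $\Hs$. There are constants $\lambda,\beta,c_1,c_2>0$ and $\alpha>1$ such that for all $v,w\in\Vs$
\begin{gather}
2\langle\Ad(v)-\Ad(w),v-w\rangle+|(\Bv(v)-\Bv(w))\sqrt{\Qc}|^2\leq\lambda|v-w|^2,\label{monotone}\\
|\Bv(v)\sqrt{\Qc}|^2\leq\beta,\label{bounded noise}
\end{gather}
and the usual coercivity and growth conditions hold:\footnote{In \cite{Ertel} the exponent $\alpha-1$ is printed as $1$. We use the form in \cite{PrevotRoeckner}, from which the conditions there are quoted. For $\alpha\geq2$ it is implied by the printed one.}
\begin{align*}
2\langle\Ad(v),v\rangle+|\Bv(v)\sqrt{\Qc}|^2\leq-c_1\|v\|_{\Vs}^\alpha+c_2(1+|v|^2),\qquad
\|\Ad(v)\|_{\Vs'}\leq c_2(1+\|v\|_{\Vs}^{\alpha-1}).
\end{align*}
\end{Ass}

\begin{Ass}[Observations]\label{ass obs}
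The function $H:\Hs\to\R^{d_y}$ is $L$-Lipschitz and $|H|\leq M$ for some $M>0$. The matrix $\Gamma_t$ is continuous in $t$ and $R_t$ is invertible. We denote by $\rho$ the maximum of the operator norm of $R_t^{-1}$ on $[0,T]$.
\end{Ass}

\begin{Ass}[Initial condition]\label{ass initial}
$\mu:=\E\big[|u_0-\E[u_0]|^4\big]<\infty$.
\end{Ass}

From now on $C$ denotes constants that depend only on $T,\lambda,\beta,L,M,\rho,\mu$ and may change from line to line. Time indices are often dropped.

As in \cite{Ertel}, $\ens=(u^1,\dots,u^N)$ is a strong solution of \eqref{EnKBF}, and $\bar\ens=(\bar u^1,\dots,\bar u^N)$ consists of conditionally independent copies of the strong solution of \eqref{mfEnKBF}, with $\bar u^i_0=u^i_0$. This means the following.
\begin{itemize}
\item All these processes are adapted, belong to $L^2([0,T]\times\Omega;\Hs)\cap L^\alpha([0,T]\times\Omega;\Vs)$, and satisfy their equations in integrated form in $\Vs'$.
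\item Given $(Y_s)_{s\leq t}$, the variables $\bar u^1_t,\dots,\bar u^N_t$ are independent and identically distributed.
\end{itemize}
The existence of these processes is a separate matter, treated in \cite[Theorems 12 and 17]{Ertel}. We use nothing about them beyond the two properties above.

We need Itô's formula for the squared norm in the following standard form (\cite{GyongySiska}, for the two spaces $\Vs$ and $\Hs$). Let $\dd x=(b+f)\,\dd t+\dd\mathfrak M$ in $\Vs'$, where $x_0\in\Hs$ and $\mathfrak M$ is a continuous $\Hs$-valued local martingale with scalar quadratic variation $[\mathfrak M]$. Suppose that $x$, $b$, $f$ are progressively measurable, with paths in $L^\alpha(0,T;\Vs)\cap L^2(0,T;\Hs)$, $L^{\alpha/(\alpha-1)}(0,T;\Vs')$ and $L^2(0,T;\Hs)$ respectively. Then $x$ has an $\Hs$-continuous version and
\begin{align}\label{Ito}
\dd|x|^2=2\langle b+f,x\rangle\,\dd t+2\langle x,\dd\mathfrak M\rangle+\dd[\mathfrak M].
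\end{align}
The growth condition on $\Ad$ ensures the required integrability of $b$ in both applications below.

\begin{Def}
For $N$-tuples $x,y$ of elements of Hilbert spaces, set
\begin{gather*}
\EN[x]:=\frac1N\sum_ix^i,\qquad \|x\|_N^2:=\frac1N\sum_i|x^i|^2,\qquad \sigma^N[x]:=\|x-\EN[x]\|_N^2,\\
\CN[x,y]:=\frac1N\sum_i\big(x^i-\EN[x]\big)\big(y^i-\EN[y]\big)'.
\end{gather*}
We abbreviate $h^i:=H(u^i)$, $\bar h^i:=H(\bar u^i)$ and $\sigma_t:=\sigma^N[\ens_t]$. Thus $K=\CN[\ens,h]$.
\end{Def}

The map $\CN$ is bilinear. The Cauchy--Schwarz inequality and the identity $\sigma^N[x]=\|x\|_N^2-|\EN[x]|^2$ give
\begin{align}\label{CS}
|\CN[x,y]|^2\leq\sigma^N[x]\,\sigma^N[y],\qquad \sigma^N[x]\leq\|x\|_N^2 .
\end{align}

\begin{Rmk}\label{rmk initial}
Instead of Assumption \ref{ass initial}, \cite[Assumption 22]{Ertel} asks that for each $q>0$ the moments $\E[\exp(q\sigma_0)]$ be bounded for all large $N$. This is stronger. Indeed $|u^1_0-u^2_0|^2\leq2N\sigma_0$, and $\mu\leq\E[|u^1_0-u^2_0|^4]$ by Jensen's inequality.
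\end{Rmk}

\section{Analysis of the EnKBF}\label{section EnKBF}

We show that the ensemble variance exceeds a fixed level by only $O(1/N)$ on average.

\begin{Prop}\label{prop variance}
There is a level $c>0$, depending only on $T,\lambda,\beta,\mu$, such that
\begin{align*}
\E[\sigma_t]\leq c\qquad\text{and}\qquad\E\big[(\sigma_t-c)_+\big]\leq\frac CN\qquad\text{for all }t\leq T.
\end{align*}
\end{Prop}

\begin{proof}
Let $m:=\EN[\ens]$. The term $KR^{-1}\dd Y$ is common to all particles, so it cancels in $\xi^i:=u^i-m$:
\begin{align*}
\dd\xi^i=\Big(\Ad(u^i)-\frac1N\sum_j\Ad(u^j)-\frac12KR^{-1}\big(h^i-\EN[h]\big)\Big)\dd t+\Bv(u^i)\,\dd W^i-\frac1N\sum_j\Bv(u^j)\,\dd W^j.
\end{align*}
Apply \eqref{Ito} and average over $i$. Since $\sum_i\xi^i=0$, a term that does not depend on $i$ contributes nothing when paired with $\xi^i$. In particular $\frac1N\sum_j\Ad(u^j)$ may be replaced by $\Ad(m)$, and
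\begin{align*}
\dd\sigma=\Big(\frac2N\sum_i\langle\Ad(u^i)-\Ad(m),\xi^i\rangle-|KR^{-1/2}|^2+\frac{N-1}{N^2}\sum_i|\Bv(u^i)\sqrt{\Qc}|^2\Big)\dd t+\dd\mathfrak m,
\end{align*}
where $\dd\mathfrak m:=\frac2N\sum_i\langle\xi^i,\Bv(u^i)\,\dd W^i\rangle$. By \eqref{monotone}, \eqref{bounded noise} and the independence of the $W^i$,
\begin{align}\label{variance inequality}
\dd\sigma\leq(\lambda\sigma+\beta)\,\dd t+\dd\mathfrak m,\qquad \dd[\mathfrak m]\leq\frac{4\beta}{N}\,\sigma\,\dd t .
\end{align}
As $\sigma\in L^1([0,T]\times\Omega)$, the process $\mathfrak m$ is a square integrable martingale.

We have $\sigma_0\leq S:=\frac1N\sum_i|u^i_0-\E[u_0]|^2$, where $\E[S]\leq\sqrt\mu$ and $\mathrm{Var}[S]\leq\mu/N$. Integrating \eqref{variance inequality} with the factor $e^{-\lambda t}$ gives
\begin{align*}
\sigma_t\leq a+e^{\lambda T}X_t,\qquad a:=e^{\lambda T}(\sqrt\mu+\beta T),\qquad X_t:=S-\E[S]+\int_0^te^{-\lambda s}\,\dd\mathfrak m_s .
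\end{align*}
Since $X_t$ is centered, $\E[\sigma_t]\leq a$. Itô's isometry then yields $\E[X_t^2]\leq(\mu+4\beta Ta)/N$. For $c:=a+e^{\lambda T}$ we have $(\sigma_t-c)_+\leq e^{\lambda T}(X_t-1)_+\leq e^{\lambda T}X_t^2$, and the claim follows.
\end{proof}

\begin{Rmk}[Literature]
Up to constants, both inequalities in \eqref{variance inequality} appear in \cite[Section 3]{Ertel}, where they are the starting point for the exponential moment bounds.
\end{Rmk}

\section{Analysis of the mean field sampling error}\label{section mf}

This section uses only the conditional independence of the $\bar u^i$, and not their equation. Put
\begin{align*}
\zeta^i:=\bar u^i-\E_Y[\bar u^i],\qquad \eta^i:=\bar h^i-\E_Y[\bar h^i],\qquad \varepsilon:=\EN[\eta].
\end{align*}
Then $\bar K=\E_Y[\zeta^i(\eta^i)']$ and $|\eta^i|,|\varepsilon|\leq2M$.

\begin{Def}\label{def LLN}
The sampling error of \cite{Ertel} is
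\begin{align*}
\LLN:=\int_0^T\ell_t\,\dd t,\qquad\text{where}\quad\ell:=\big|\CN[\bar\ens,\bar h]-\bar K\big|^2+|\varepsilon|^2 .
\end{align*}
We also set $\theta:=\int_0^T\E[|\eta^1_t|^2]\,\dd t$, a number that does not depend on $N$.
\end{Def}

\begin{Lemma}\label{lemma LLN}
For almost every $t\leq T$,
\begin{align}\label{LLN upper}
\E[\ell_t]\leq\frac{M^2}{N}\Big(1+32\,\E\big[\sigma^N[\bar\ens_t]\big]\Big),
\end{align}
and for every $q\in(0,1]$,
\begin{align}\label{LLN lower}
\E\big[\LLN^q\big]\geq\theta\,(12M^2T)^{q-1}\,N^{-q}.
\end{align}
\end{Lemma}

\begin{proof}
Let $v:=\E[|\zeta^1|^2]$, which is finite for almost every $t$, and write
\begin{align*}
\CN[\bar\ens,\bar h]-\bar K=\frac1N\sum_i\big(\zeta^i(\eta^i)'-\bar K\big)-\EN[\zeta]\,\varepsilon'.
\end{align*}
Conditionally independent, conditionally centered variables are orthogonal in $L^2$. Hence each of the two terms on the right has second moment at most $4M^2v/N$. For the same reason $\E[|\varepsilon|^2]=\E[|\eta^1|^2]/N\leq M^2/N$ and $\E[\sigma^N[\bar\ens]]=(1-1/N)v\geq v/2$. This proves \eqref{LLN upper}.

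For \eqref{LLN lower} we may assume $\theta>0$. We use the classical fourth moment argument from the proof of Khintchine's inequality. The variable $Z:=N\int_0^T|\varepsilon_t|^2\,\dd t$ satisfies $Z\leq N\,\LLN$ and $\E[Z]=\theta$. In
\begin{align*}
N^4\,\E[|\varepsilon|^4]=\sum_{i,j,k,l}\E\big[(\eta^i\cdot\eta^j)(\eta^k\cdot\eta^l)\big]
\end{align*}
a term vanishes if some index occurs only once. At most $3N^2$ terms remain, each bounded by $\E[|\eta^1|^4]\leq4M^2\,\E[|\eta^1|^2]$. By Cauchy--Schwarz in time, $\E[Z^2]\leq12M^2T\theta$. Hölder's inequality $\E[Z]^{2-q}\leq\E[Z^q]\,\E[Z^2]^{1-q}$ now gives \eqref{LLN lower}.
\end{proof}

\section{Quantitative propagation of chaos}\label{section chaos}

\begin{Thm}\label{main theorem}
Let Assumptions \ref{ass signal}, \ref{ass obs} and \ref{ass initial} hold. There is a constant $C$, depending only on $T,\lambda,\beta,L,M,\rho,\mu$, such that for all $N\geq2$
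\begin{align}\label{main rate}
\E\Big[\sup_{t\leq T}D_t\Big]\leq\frac CN .
\end{align}
Moreover, for every $q\in(0,1]$ there is a finite $\kappa_q$, independent of $N$, such that for all $N\geq2$
\begin{align}\label{main LLN}
\E\Big[\sup_{t\leq T}D_t\Big]\leq\kappa_q\,\E\big[\LLN^q\big]^{1/q}.
\end{align}
\end{Thm}

\begin{proof}
Let $r^i:=u^i-\bar u^i$, so that $D=\|r\|_N^2$ and $D_0=0$. The error in observation space,
\begin{align*}
\delta:=\|h-\bar h\|_N^2+|\varepsilon|^2,
\end{align*}
satisfies the two bounds
\begin{align}\label{two bounds}
\delta\leq L^2D+\ell\qquad\text{and}\qquad\delta\leq8M^2 .
\end{align}
Set $F:=D+\ell+\sigma\delta$. By \eqref{LLN upper}, \eqref{two bounds} and the square integrability of the solutions, $F\in L^1([0,T]\times\Omega)$.

\medskip
\noindent\underline{Step 1:} \textit{The error equation.}

Let $\Delta:=K-\bar K$. Subtracting \eqref{mfEnKBF} from \eqref{EnKBF} and inserting \eqref{observation} gives
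\begin{align*}
\dd r^i=\big(\Ad(u^i)-\Ad(\bar u^i)+f^i\big)\,\dd t+\big(\Bv(u^i)-\Bv(\bar u^i)\big)\,\dd W^i+\Delta R^{-1}\Gamma\,\dd V,
\end{align*}
where, with $u$ the signal \eqref{signal},
\begin{align*}
f^i:=\Delta R^{-1}\Big(H(u)-\frac{\bar h^i+\E_Y[\bar h^i]}{2}\Big)-KR^{-1}\,\frac{h^i-\bar h^i+\EN[h-\bar h]+\varepsilon}{2}.
\end{align*}
By bilinearity,
\begin{align*}
\Delta=\CN[\ens,h-\bar h]+\CN[r,\bar h]+\big(\CN[\bar\ens,\bar h]-\bar K\big).
\end{align*}
Thus \eqref{CS} gives $|\Delta|^2\leq3(\sigma\delta+M^2D+\ell)$, and also $|K|^2\leq M^2\sigma$. In $f^i$, the vector following $\Delta R^{-1}$ has norm at most $2M$, and the tuple of vectors following $KR^{-1}$ has $\|\cdot\|_N$-norm at most $\|h-\bar h\|_N+|\varepsilon|\leq\sqrt{2\delta}$. Therefore
\begin{align}\label{forcing}
|\Delta|^2+\|f\|_N^2\leq CF .
\end{align}
Now apply \eqref{Ito} to $r^i$ and average over $i$. The local martingale part is
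\begin{align*}
\dd\mathfrak n:=\frac2N\sum_i\big\langle r^i,(\Bv(u^i)-\Bv(\bar u^i))\,\dd W^i\big\rangle+2\big\langle\EN[r],\Delta R^{-1}\Gamma\,\dd V\big\rangle,\qquad\mathfrak n_0=0.
\end{align*}
We have $|\Delta R^{-1}\Gamma|^2\leq\rho|\Delta|^2$. Using \eqref{monotone} for the drift, \eqref{bounded noise} and the independence of the noises for the quadratic variation, and then \eqref{forcing}, we obtain
\begin{align}
\dd D&\leq\big((\lambda+1)D+\|f\|_N^2+\rho|\Delta|^2\big)\,\dd t+\dd\mathfrak n\leq CF\,\dd t+\dd\mathfrak n,\label{error inequality}\\
\dd[\mathfrak n]&\leq\Big(\frac{16\beta}{N}+4\rho|\Delta|^2\Big)D\,\dd t\leq C\Big(\frac1N+F\Big)D\,\dd t .\label{error bracket}
\end{align}

\medskip
\noindent\underline{Step 2:} \textit{Proof of \eqref{main rate}.}

Let $D^*_t:=\sup_{s\leq t}D_s$. By \eqref{error inequality}, \eqref{error bracket} and the Burkholder--Davis--Gundy and Young inequalities,
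\begin{align*}
\E[D^*_t]&\leq C\int_0^t\E[F_s]\,\dd s+C\,\E\Big[\Big(D^*_t\int_0^t\big(\tfrac1N+F_s\big)\,\dd s\Big)^{1/2}\Big]\\
&\leq\frac12\E[D^*_t]+C\int_0^t\big(\tfrac1N+\E[F_s]\big)\,\dd s .
\end{align*}
The same holds with $D^*$ stopped when it reaches $n$, in which case the term $\frac12\E[D^*_t]$ is finite and can be absorbed. Letting $n\to\infty$ yields
\begin{align}\label{before Gronwall}
\E[D^*_t]\leq C\int_0^t\big(\tfrac1N+\E[F_s]\big)\,\dd s<\infty .
\end{align}
To bound $\E[F]$, take $c$ from Proposition \ref{prop variance} and use both parts of \eqref{two bounds}:
\begin{align*}
\sigma\delta\leq c\,\delta+(\sigma-c)_+\,\delta\leq c\,(L^2D+\ell)+8M^2(\sigma-c)_+ .
\end{align*}
The last term has mean at most $C/N$. Furthermore $\sigma^N[\bar\ens]\leq2\sigma+2D$ and $\E[\sigma]\leq c$, so \eqref{LLN upper} gives $\E[\ell]\leq C(1+\E[D])/N$. Altogether $\E[F_s]\leq C(\E[D_s]+1/N)$ for almost every $s$, and \eqref{before Gronwall} becomes
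\begin{align*}
\E[D^*_t]\leq\frac CN+C\int_0^t\E[D^*_s]\,\dd s .
\end{align*}
Grönwall's lemma gives \eqref{main rate}.

\medskip
\noindent\underline{Step 3:} \textit{Proof of \eqref{main LLN}.}

If $\theta>0$, then \eqref{main rate} and \eqref{LLN lower} give \eqref{main LLN} with $\kappa_q:=C\,\theta^{-1/q}(12M^2T)^{(1-q)/q}$.

If $\theta=0$, then all $\eta^i$ vanish almost everywhere, and so does $\ell$. By \eqref{two bounds} and \eqref{error inequality} we have $\dd D\leq D\,\dd\Lambda+\dd\mathfrak n$ with $\Lambda_t:=C\int_0^t(1+\sigma_s)\,\dd s$. Hence $0\leq e^{-\Lambda_t}D_t\leq\int_0^te^{-\Lambda_s}\,\dd\mathfrak n_s$. A nonnegative local martingale starting from $0$ vanishes. So $D=0$, and \eqref{main LLN} holds with $\kappa_q:=1$.
\end{proof}

\begin{Cor}[{\cite[Theorem 24]{Ertel}}]\label{corollary}
Let Assumptions \ref{ass signal} and \ref{ass obs} hold, together with Assumption \ref{ass initial} or the exponential moment condition of Remark \ref{rmk initial}. Then the three inequalities \eqref{source} hold for all $p\in(0,1)$, $\nu\in(1,1/p)$ and $N\geq2$.
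\end{Cor}

\begin{proof}
By Remark \ref{rmk initial}, Theorem \ref{main theorem} applies in either case. Jensen's inequality gives $\E[\sup_tD_t^p]\leq\E[\sup_tD_t]^p$. So \eqref{source c} follows from \eqref{main rate}, and \eqref{source a} follows from \eqref{main LLN} with $q=p\nu$ and $\kappa(T,p,\nu):=\kappa_{p\nu}^p$. Since $p\nu<1$, we also have $\E[\LLN^{p\nu}]^{1/\nu}\leq\E[\LLN]^p$. Taking the infimum over $\nu$ gives \eqref{source b}.
\end{proof}

\begin{Rmk}
Both here and in \cite{Ertel}, the constants in \eqref{source a} and \eqref{source b} depend on the model, but in different ways. Ours involve the observed variance $\theta$ and grow when $\theta$ is small and positive. Those of \cite{Ertel} do not involve $\theta$, and depend instead on exponential moments of the initial ensemble variance. The constant in the rate \eqref{main rate}, and hence in \eqref{source c}, depends on neither. As in \cite{Ertel}, it grows rapidly with $T$.
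\end{Rmk}

\end{document}
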